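\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\dd}{\mathbf d}
\newcommand{\adj}{\operatorname{adj}}

\title[A forest formula for arborescence ratios]
{A forest formula for arborescence ratios\\ of covering digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The arborescence polynomial of a directed graph divides that of each of
its finite covers. Pylyavskyy conjectured that the quotient has
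nonnegative coefficients. Ju, Ni, Wang, and Xiao recently proved this by
an induction over systems of arbitrary maps between finite fibers.

We give a short direct proof of their theorem in the same generality.
One inclusion--exclusion over cycles shows that the polynomial in
question enumerates an explicit family of spanning forests with one
root in each fiber. For covers, this also yields a combinatorial
interpretation of every coefficient of the arborescence ratio.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, \(G\) is a finite directed multigraph on a vertex set \(V\),
possibly with loops, and its edge weights \(\x=(x_e)_{e\in E(G)}\) are
independent variables. The weight \(\x^T\) of a subgraph or walk \(T\)
is the product of the weights of its edges. The arborescence polynomial
at \(r\in V\) is
\[
 A_r(G)=\sum_T\x^T,
\]
summed over the spanning trees in which every edge points toward \(r\).
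Each edge of a cover \(\widetilde G\to G\) is weighted by the variable
of its image.

Galashin and Pylyavskyy~\cite{gp} encountered the ratio
\(A_{\tilde r}(\widetilde G)/A_r(G)\) while studying \(R\)-systems.
Chepuri et al.~\cite{chepuri} expressed it by a determinant, deduced
that it lies in \(\Z[\x]\), and recorded Pylyavskyy's conjecture that
its coefficients are nonnegative~\cite[Conjecture~1.7]{chepuri}.
Cimasoni and Kassel~\cite{ck} settled the undirected case. The general
case is due to Ju, Ni, Wang, and Xiao.

\begin{theorem}[{\cite[Theorem~1.1]{jnwx}}]\label{thm:covers}
Suppose that \(A_r(G)\ne0\). For every \(k\)-fold cover
\(\widetilde G\to G\) and every vertex \(\tilde r\) above \(r\),
\[
 \frac{A_{\tilde r}(\widetilde G)}{A_r(G)}\in\Z_{\ge0}[\x].
\]
\end{theorem}

They deduce this from a stronger statement about a determinant
\(P_F\), recalled below as Theorem~\ref{thm:main}. Their proof, the only
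earlier one we know, first reduces by polarization to squarefree
coefficients of balanced systems. It then runs an induction with two
recurrences, one from contraction over a loop and one from a Schur
complement at a suitably chosen vertex.

We prove both theorems without polarization, contraction, or vertex
elimination. The idea is to read a spanning subgraph of the cover one
vertex at a time, following its edges and jumping within a fiber
whenever an edge leads to a vertex already read. The jumps are
invisible in \(G\), so the result is a sequence of walks in \(G\).
Such sequences are counted by Cramer's rule, and inclusion--exclusion
over cycles then writes \(P_F\) as a sum over forests. The argument
never passes to another system, so a reader interested only in
Theorem~\ref{thm:covers} may work with one fixed cover throughout.

Several ingredients are classical. The cancellation of cycles is the
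one in Zeilberger's proof of the matrix-tree theorem~\cite{zeilberger}.
Reading a function path by path is in the spirit of the Foata--Fuchs
code~\cite{ff} and of Wilson's algorithm~\cite{wilson}, and our use of
Cramer's rule is familiar from the analysis of that
algorithm~\cite{marchal}. In related work, Kassel and L\'evy~\cite{kl}
give signed expansions of twisted Laplacian determinants, and Glew and
Pylyavskyy~\cite{glew} apply cycle popping to a different positivity
problem. What we add is the rule for reading a subgraph and the
condition on its roots in Definition~\ref{def:tour}.

\section*{Paper organization}

Section~\ref{sec:systems} recalls the determinant \(P_F\) and writes it
as a homogeneous component of a power series. Section~\ref{sec:tours}
defines the forests and their encoding by walks, and
Section~\ref{sec:count} counts the walks. The positivity theorems
follow in Section~\ref{sec:proofs}. Section~\ref{sec:interpretation},
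which is not needed for positivity, interprets the coefficients of the
ratio itself.

\section{Finite-fiber systems and a series expansion}\label{sec:systems}

\begin{definition}[{\cite[Definition~2.1]{jnwx}}]
To specify a \emph{finite-fiber system} \(F\) over \(G\), choose
disjoint nonempty finite sets \(S_v\), \(v\in V\), called
\emph{fibers}, and a map \(f_e:S_u\to S_v\) for every edge
\(e:u\to v\). We view \(F\) as a digraph on \(\bigcup_vS_v\), with an
edge \((e,p):p\to f_e(p)\) of weight \(x_e\) for every \(e:u\to v\) and
\(p\in S_u\). Its vertices are called \emph{points}.
\end{definition}

A \(k\)-fold cover is a system with \(k\) points in each fiber and all
\(f_e\) bijective.

Let \(s_v\) be the sum of the \(x_e\) over the edges with source \(v\).
For \(H\in\{G,F\}\), let \(X_H\) be the matrix whose \((p,q)\) entry is
the total weight of the edges \(p\to q\). The Laplacian is
\(L_H=D_H-X_H\), where the diagonal matrix \(D_H\) has entry \(s_v\) at
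\(v\), or at each point of \(S_v\).

Both \(X_F\) and \(L_F\) preserve the module \(\mathcal C_F\) of column
vectors that are constant on each fiber, and they act on it as \(X_G\)
and \(L_G\). Pick a point \(o_v\) in each fiber. The differences
\(h_p-h_{o_v}\), for \(p\in S_v\setminus\{o_v\}\), are coordinates on
the quotient by \(\mathcal C_F\). We say that these \(d_v=|S_v|-1\)
coordinates have \emph{type} \(v\). Let \(Y\) and \(Q_F\) be the
matrices induced on the quotient by \(X_F\) and \(L_F\), and put
\[
 P_F=\det Q_F.
\]
In a row of type \(v\), the entries of \(Y\) are linear forms in the
variables with source \(v\). Moreover \(Q_F=D-Y\), where \(D\) is
diagonal with entry \(s_v\) in each row of type \(v\).

\begin{theorem}[{\cite[Theorem~2.3]{jnwx}}]\label{thm:main}
The polynomial \(P_F\) of any finite-fiber system has nonnegative
integer coefficients.
\end{theorem}

The \emph{multidegree} of a monomial is the vector whose \(v\)th entry
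is its degree in the variables with source \(v\). For a power series
\(\Phi\), let \(\langle\Phi\rangle_{\dd}\) be the sum of its terms of
multidegree \(\dd=(d_v)_{v\in V}\). For \(W\subseteq V\), let \(X_W\)
be the principal submatrix of \(X_G\) on \(W\), and set
\[
 K_W=\frac{1}{\det(I-X_W)\prod_{v\in W}(1-s_v)}\in\Z[[\x]].
\]
Empty determinants and products equal \(1\).

\begin{lemma}[Series expansion]\label{lem:series}
We have \(P_F=\bigl\langle\det(I-X_F)\,K_V\bigr\rangle_{\dd}\).
\end{lemma}

\begin{proof}
The invariance of \(\mathcal C_F\) gives
\(\det(I-X_F)=\det(I-X_G)\det(I-Y)\), so
\begin{equation}\label{eq:factor}
 \det(I-X_F)\,K_V=\det(I-Y)\prod_v(1-s_v)^{-1}.
\end{equation}
Expand in principal minors, writing \(j_v\) for the number of indices
of type \(v\) in an index set \(J\):
\[
 \det(I-Y)=\sum_J\det(-Y_J),\qquad
 \det(D-Y)=\sum_J\det(-Y_J)\prod_vs_v^{d_v-j_v}.
\]
The minor \(\det(-Y_J)\) is homogeneous of multidegree \((j_v)\), and
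\(\prod_vs_v^{d_v-j_v}\) is the part of \(\prod_v(1-s_v)^{-1}\) of
multidegree \((d_v-j_v)\). The lemma follows.
\end{proof}

\subsection{The covering case}
Theorem~\ref{thm:main} implies Theorem~\ref{thm:covers} through an
identity of Chepuri et al.~\cite[Theorem~1.3 and
Corollary~1.6]{chepuri}. For completeness, we prove it in
Section~\ref{sec:proofs}.

\begin{proposition}[Ratio for covers]\label{prop:ratio}
Under the hypotheses of Theorem~\ref{thm:covers}, with
\(F=\widetilde G\),
\[
 \frac{A_{\tilde r}(F)}{A_r(G)}=\frac{P_F}{k}\in\Z[\x].
\]
\end{proposition}

\section{Tours and admissible forests}\label{sec:tours}

Form \(G^*\) by adding to \(G\) one new loop \(*_v\) at each vertex
\(v\). We call \(*_v\) the \emph{mark} of \(v\), and give it weight
\(1\) and the identity as its fiber map. The digraph \(F\) is left
unchanged.

A \emph{field} \(\phi\) on a set \(U\) of points assigns to each
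\(p\in U\cap S_v\) an edge \(\phi(p)\) of \(G^*\) with source \(v\).
Its weight \(\x^\phi\) is the product of the weights of the
\(\phi(p)\). A point is a \emph{root} if it is assigned a mark. We say
that \(\phi\) \emph{contains} the edge \((\phi(p),p)\) of \(F\) for each
nonroot \(p\in U\). A \emph{forest} is a field on all of \(V(F)\) that
contains no directed cycle, where loops of \(F\) count as cycles.
Thus it is a spanning forest of \(F\) directed toward its roots.

Fix linear orders on \(V\) and on each fiber. Order the points first by
their base vertex and then within the fiber.

\begin{definition}[Tour and admissibility]\label{def:tour}
The \emph{tour} of a field \(\phi\) on \(U\) visits each point of \(U\)
once, in a sequence of \emph{legs}. Each leg begins at the least
unvisited point of \(U\). After visiting a point \(p\) with
\(\phi(p)=e:u\to v\), it applies the first rule that is possible:
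\begin{enumerate}
\item[(i)] go to \(f_e(p)\), if this is an unvisited point of \(U\);
\item[(ii)] go to the least unvisited point of \(U\cap S_v\);
\item[(iii)] end the leg.
\end{enumerate}
The edges \(\phi(p)\) read during a leg form a walk in \(G^*\), and the
sequence of these walks is the \emph{record} of \(\phi\).
The field is \emph{admissible} if, for every \(v\in V\), the mark
\(*_v\) occurs exactly once in the record, in a walk that ends at \(v\).
\end{definition}

In particular, an admissible field has exactly one root in each fiber.
We prove Theorem~\ref{thm:main} in the following explicit form.

\begin{theorem}[Forest formula]\label{thm:forest}
Every finite-fiber system satisfies
\[
 P_F=\sum_{\phi\text{ an admissible forest}}\x^\phi.
\]
\end{theorem}

\begin{example}[A hexagon over a two-cycle]\label{ex:hexagon}
Let \(G\) have vertices \(u<v\) and edges \(a:u\to v\) and
\(b:v\to u\). Its three-fold cover with \(f_a=\mathrm{id}\) and
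\(f_b=(123)\) is the cycle
\[
 u_1\to v_1\to u_2\to v_2\to u_3\to v_3\to u_1.
\]
Nine forests have one root in each fiber. Here are four of them, with
legs separated by bars.
\[
\begin{array}{c|l|l}
 \text{roots}&\text{tour}&\text{record}\\ \hline
 u_1,v_1&u_1u_2v_2u_3v_3\mid v_1&{*_u}\,abab\mid{*_v}\\
 u_2,v_2&u_1v_1u_2u_3v_3\mid v_2&ab\,{*_u}\,ab\mid{*_v}\\
 u_3,v_3&u_1v_1u_2v_2u_3\mid v_3&abab\,{*_u}\mid{*_v}\\
 u_2,v_1&u_1v_1v_2u_3v_3u_2&a\,{*_v}\,bab\,{*_u}
\end{array}
\]
The last is not admissible, since the walk containing \(*_v\) ends at
\(u\). Of the nine forests, only the first three listed are admissible,
in agreement with \(P_F=3x_a^2x_b^2\).
\end{example}

The possible records can be described without reference to the fiber
maps.

\begin{definition}[Itinerary]
Let \((w_1,\ldots,w_m)\), \(m\ge0\), be a sequence of nonempty walks in
\(G^*\). Let \(W_i\) be the set of sources of the edges in
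\(w_i,\ldots,w_m\), with \(W_{m+1}=\varnothing\). The sequence is an
\emph{itinerary} if every \(w_i\) starts at \(\min W_i\) and ends
outside \(W_{i+1}\). Its \emph{support} is \(W_1\), and its weight is
\(\prod_i\x^{w_i}\). It is \emph{admissible} if, for every \(v\) in its
support, \(*_v\) occurs exactly once, in a walk that ends at \(v\).
\end{definition}

\begin{lemma}[Encoding]\label{lem:encoding}
Taking the record is a weight-preserving bijection from the fields on
\(U\) to the itineraries that have exactly \(|U\cap S_v|\) steps with
source \(v\), for every \(v\in V\).
\end{lemma}

\begin{proof}
During a tour, the number of unvisited points of \(U\cap S_v\) equals
the number of steps with source \(v\) still to be read. Hence \(W_i\)
indexes the fibers that have unvisited points when leg \(i\) is about
to begin. The rules for beginning and ending a leg show that the record
is an itinerary.

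Conversely, take an itinerary with the stated numbers of steps. Run
the tour, defining \(\phi(p)\) to be the next unread step when \(p\) is
visited. The same equality of numbers holds throughout. Therefore leg
\(i\) begins over \(\min W_i\), where \(w_i\) starts. Suppose that a
step of \(w_i\) with target \(v\) has just been read. If it is not the
last step of \(w_i\), then a step with source \(v\) is unread, so the
leg continues in \(S_v\). If it is the last, then \(v\notin W_{i+1}\),
so the leg ends. Thus every point receives an edge with the correct
source, and \(\phi\) has the given record. Each value of \(\phi\) was
forced.
\end{proof}

\begin{lemma}[Cycle deletion]\label{lem:cycle}
Suppose that a field \(\phi\) on \(U\) contains a directed cycle \(C\).
Then \(\phi\) is admissible if and only if its restriction \(\phi'\) to
\(U\setminus V(C)\) is admissible.
\end{lemma}

\begin{proof}
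The two tours agree until that of \(\phi\) first enters \(C\), say at
\(p\in S_u\). By rule~(i), it then goes once around \(C\), reading a
closed walk at \(u\) with no marks. The last edge points back to \(p\),
so the tour next goes to the least unvisited point \(q\) of
\(U\cap S_u\), or ends the leg if there is none.

The tour of \(\phi'\) cannot use \(C\). Whether \(p\) was chosen by
rule~(i), by rule~(ii), or as the start of a leg, this tour goes to
\(q\) in place of \(p\). If there is no \(q\), it ends the leg, or
omits the leg when \(p\) was its start. From then on the two tours have
the same unvisited points, so they agree again.

The record of \(\phi'\) is therefore obtained by cutting an unmarked
closed subwalk out of one walk, and discarding that walk if it becomes
empty. This affects neither the marks nor the endpoints of the walks
that contain them.
\end{proof}

\section{Enumeration of itineraries}\label{sec:count}

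\begin{lemma}[Itinerary series]\label{lem:count}
The admissible itineraries with support \(W\subseteq V\) have total
weight \(K_W\).
\end{lemma}

\begin{proof}
Call the total weight \(g_W\). It is a well-defined power series,
because exactly \(|W|\) steps of each itinerary have weight \(1\).
Clearly \(g_\varnothing=1=K_\varnothing\). For \(W\ne\varnothing\), put
\(u=\min W\) and \(\Gamma=(I-X_W)^{-1}\). Then \(\Gamma_{vw}\) is the
total weight of the walks in \(G\) from \(v\) to \(w\) that stay in
\(W\), including the empty walk when \(v=w\). Let \(\kappa_v\) be the
total weight of the edges from \(v\) to \(V\setminus W\).

There are two possibilities for the first walk \(w_1\).
\begin{enumerate}
\item[(a)] It has no mark. All marks then occur later, so \(W_2=W\).
Hence \(w_1\) is a walk in \(W\) from \(u\) to some \(v\), followed by
an edge leaving \(W\).
\item[(b)] It has a mark \(*_v\). It then ends at \(v\) and has no
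other mark, so \(W_2=W\setminus\{v\}\). Hence \(w_1\) is a walk in
\(W\) from \(u\) to \(v\), followed by \(*_v\), followed by a walk in
\(W\) from \(v\) to \(v\).
\end{enumerate}
In both cases, the remaining walks form an arbitrary admissible
itinerary with support \(W_2\). Thus
\begin{equation}\label{eq:recurrence}
 g_W=\sum_{v\in W}\Gamma_{uv}
 \bigl(\kappa_v\,g_W+\Gamma_{vv}\,g_{W\setminus\{v\}}\bigr).
\end{equation}
Since the \(\kappa_v\) have no constant term, this determines \(g_W\)
from the series for smaller sets. It remains to check that \(K_W\)
satisfies the same equation. Cramer's rule gives
\(\Gamma_{vv}=\det(I-X_{W\setminus\{v\}})/\det(I-X_W)\), that is,
\begin{equation}\label{eq:cramer}
 \Gamma_{vv}K_{W\setminus\{v\}}=(1-s_v)K_W.
\end{equation}
With \(K\) in place of \(g\), the right side of~\eqref{eq:recurrence}
is therefore \(K_W\sum_v\Gamma_{uv}(\kappa_v+1-s_v)\). This equals
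\(K_W\), because \(\kappa_v+1-s_v\) is the sum of row \(v\) of
\(I-X_W=\Gamma^{-1}\).
\end{proof}

\section{Proofs of the forest formula and positivity}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:forest} and~\ref{thm:main}]
The permutation expansion of the determinant reads
\[
 \det(I-X_F)=\sum_B(-1)^{|B|}\x^B,
\]
where \(B\) runs over the sets of vertex-disjoint directed cycles of
\(F\), and \(|B|\) is the number of cycles. Fix \(B\), and suppose that
it covers \(b_v\) points of \(S_v\), so that \(\x^B\) has multidegree
\((b_v)\).

By Lemma~\ref{lem:cycle}, restriction matches the admissible fields on
\(V(F)\) containing \(B\) with the admissible fields on
\(V(F)\setminus V(B)\). By Lemma~\ref{lem:encoding}, these correspond
to the admissible itineraries with support \(V\) that have
\(|S_v|-b_v\) steps with source \(v\). One of those steps is the mark,
so the condition says that the weight of the itinerary has multidegree
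\((d_v-b_v)\). By Lemma~\ref{lem:count}, the admissible fields on
\(V(F)\) containing \(B\) thus have total weight
\(\langle\x^BK_V\rangle_{\dd}\). Lemma~\ref{lem:series} now gives
\[
 P_F=\sum_B(-1)^{|B|}\langle\x^BK_V\rangle_{\dd}
 =\sum_{\substack{\phi\text{ admissible}\\\text{on }V(F)}}\x^\phi
  \sum_{B\text{ contained in }\phi}(-1)^{|B|}.
\]
The cycles of a field are vertex-disjoint, so the inner sum runs over
all subsets of them. It is \(1\) if \(\phi\) is a forest and \(0\)
otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio} and
Theorem~\ref{thm:covers}]
The matrix-tree theorem~\cite{chaiken} states that \(A_p(H)\) is the
minor of \(L_H\) obtained by deleting row and column \(p\).
Add a variable \(z\) to the diagonal entries of \(L_F\) indexed by
\(S_r\). The resulting matrix still preserves \(\mathcal C_F\), where
its determinant is \(zA_r(G)\). On the quotient its determinant is
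\(P_F\) modulo \(z\). Comparing coefficients of \(z\) gives
\begin{equation}\label{eq:fiber-sum}
 \sum_{p\in S_r}A_p(F)=A_r(G)P_F.
\end{equation}

Since the rows of \(L_H\) sum to zero, every row of its adjugate equals
\(a_H=(A_p(H))_p\), and so \(a_HL_H=0\). Define a nonzero row vector
\(\mu\) by \(\mu_p=A_v(G)\) for \(p\in S_v\). As the fiber maps are
bijective, \((\mu L_F)_p=(a_GL_G)_v=0\). If \(a_F\ne0\), then \(L_F\)
has corank one over \(\Q(\x)\), so \(a_F\) is a multiple of \(\mu\).
In every case \(a_F\) is constant on fibers,
and~\eqref{eq:fiber-sum} becomes \(kA_{\tilde r}(F)=A_r(G)P_F\).

All nonzero coefficients of \(A_r(G)\) equal \(1\), so Gauss's lemma
shows that \(k\) divides every coefficient of \(P_F\). This proves
Proposition~\ref{prop:ratio}, and Theorem~\ref{thm:covers} follows
from Theorem~\ref{thm:main}.
\end{proof}

\section{A combinatorial interpretation of the ratio}
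\label{sec:interpretation}

For double covers, Chepuri et al.~\cite{chepuri} expressed the ratio as
a sum over negative vector fields. A direct interpretation for all
\(k\) is requested in~\cite[Problem~5.4]{chepuri} and
\cite[Problem~6.3]{jnwx}. To obtain one from Theorem~\ref{thm:forest},
we must account for the factor \(k\). Let \(p_0\) be the least point.
The \emph{principal root} of a forest is the root of the tree
containing \(p_0\).

\begin{theorem}[Coefficients of the ratio]\label{thm:interpretation}
Under the hypotheses of Theorem~\ref{thm:covers},
\[
 \frac{A_{\tilde r}(\widetilde G)}{A_r(G)}=\sum_\phi\x^\phi,
\]
summed over the admissible forests of \(\widetilde G\) whose principal
root is the least point of its fiber.
\end{theorem}

\begin{proof}
Put \(F=\widetilde G\), and let \(R_p\) be the total weight of the
admissible forests with principal root \(p\). By
Theorem~\ref{thm:forest} and Proposition~\ref{prop:ratio}, it suffices
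to show that \(R_p=R_q\) for distinct points \(p,q\) of a fiber \(S_v\).

Let \(\gamma\) be a simple directed path in \(F\) from \(p_0\) to
\(p\), possibly of length zero, and let \(B\) be a set of disjoint
cycles avoiding \(\gamma\). By rule~(i), a field on
\(V(F)\setminus V(B)\) contains \(\gamma\) and has a root at \(p\)
exactly when its first walk begins with the projection of \(\gamma\)
followed by \(*_v\). By case~(b) in the proof of Lemma~\ref{lem:count}
and by~\eqref{eq:cramer}, the admissible itineraries with support \(V\)
that begin this way have total weight \(\x^\gamma(1-s_v)K_V\).
The permutation expansion of a cofactor is
\[
 \sum_{\gamma,B}(-1)^{|B|}\x^\gamma\x^B=\adj(I-X_F)_{p_0p}.
\]
The inclusion--exclusion of Section~\ref{sec:proofs} therefore gives
\(R_p=\langle\adj(I-X_F)_{p_0p}(1-s_v)K_V\rangle_{\dd}\).
Write \(\delta_p\) for the coordinate vector of \(p\). Working over
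\(\Q[[\x]]\) and using~\eqref{eq:factor}, we obtain
\begin{equation}\label{eq:difference}
 R_p-R_q=\Bigl\langle h_{p_0}\prod_{w\ne v}(1-s_w)^{-1}\Bigr\rangle_{\dd},
 \qquad h=\det(I-Y)\,(I-X_F)^{-1}(\delta_p-\delta_q).
\end{equation}

The class of \(h\) modulo \(\mathcal C_F\) is
\(\adj(I-Y)[\delta_p-\delta_q]\), an integer combination of columns of
\(\adj(I-Y)\) of type \(v\). Each entry of such a column is a cofactor
that omits a row of type \(v\). It thus has degree less than \(d_v\) in
the variables with source \(v\).

Because the fiber maps are bijective, \(X_F\) preserves the vectors
with sum zero on every fiber, so \(h\) is such a vector. It is
recovered from any representative of its class by subtracting fiber
averages. Hence \(h_{p_0}\) obeys the same degree bound. The product
in~\eqref{eq:difference} involves no variable with source \(v\), so
there is no term of multidegree \(\dd\), and \(R_p=R_q\).
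\end{proof}

In Example~\ref{ex:hexagon}, the three admissible forests have
principal roots \(u_1,u_2,u_3\), and the first alone gives the ratio
\(x_a^2x_b^2\).

The forests in Theorem~\ref{thm:interpretation} depend only on the
cover and on the orders chosen for the base vertices and the fibers.
Our proof uses cancellation, so it does not provide the bijection
suggested in~\cite[Section~6]{jnwx}, which here would match
arborescences of \(\widetilde G\) with pairs formed by an arborescence
of \(G\) and one of these forests.

\end{document}
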